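# A short proof of the C¹ chain rule for weak Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquet, Jakubowski, Mémin and Słomiński proved that weak Dirichlet processes of finite energy are stable under C¹ maps with bounded derivative, and they identified the martingale part of the image. We give a one-page proof of this theorem from textbook martingale theory. The idea is to move the derivative onto the test martingale. We also give short proofs of their characterization of weak Dirichlet processes and of their C² formula, and we show by example that the energy hypothesis cannot simply be deleted.

## 1. Statement and previous work

We use the setting of [6], and the numbering of its arXiv version. The time interval is $[0,T]$ and the filtration is right-continuous. As usual, we complete the filtration and identify indistinguishable processes. The processes $X,M,A,N$ below are adapted, càdlàg and null at $0$.

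Fix a refining sequence of deterministic partitions $D_n=\{t_i\}$ of $[0,T]$ with mesh tending to $0$. Write
$$
\delta_iU=U_{t_{i+1}}-U_{t_i},\qquad S^n(U,V)_t=\sum_{t_i\le t}\delta_iU\,\delta_iV,\qquad |U|_n=\Big(\sum_i(\delta_iU)^2\Big)^{1/2}.
$$

- $X$ has *finite energy* if $\mathcal E(X):=\sup_nE|X|_n^2<\infty$.
- The *covariation* $[U,V]$, if it exists, is the càdlàg process such that $S^n(U,V)_t\to[U,V]_t$ in probability for each $t$ and $[U,V]-\sum_{s\le\cdot}\Delta U_s\Delta V_s$ is continuous.
- $X$ is a *weak Dirichlet process* if $X=M+A$, where $M$ is a local martingale, $A$ is predictable, and $[A,N]=0$ for every continuous local martingale $N$.

This decomposition is unique. Indeed, the difference of two martingale parts is a predictable local martingale, so it is continuous, and its bracket with itself is then zero.

Let $\mu$ be the jump measure of $X$ and $\nu$ its compensator. We write $H\cdot M$ for a stochastic integral and $W*\mu$ for an integral against a random measure.

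**Theorem 1** ([6, Theorem 3.2]). *Let $X=M+A$ be a weak Dirichlet process of finite energy, and let $F\in C^1(\mathbb R)$ have bounded derivative $f$. Put*
$$
H_s=f(X_{s-}),\qquad W(s,x)=F(X_{s-}+x)-F(X_{s-})-xf(X_{s-}).
$$
*Then $F(X)=Y+\Gamma$ is a weak Dirichlet process of finite energy, started at $F(0)$, with martingale part*
$$
Y=F(0)+H\cdot M+W*(\mu-\nu).
$$

The process $X$ need not have a quadratic variation, and both $M$ and $A$ may jump.

### Previous proofs

Weak Dirichlet processes were introduced by Errami and Russo [8]. The proof of Theorem 1 in [6] first establishes an Itô formula for C² functions. It then smooths $F$ to show that $\Gamma$ is predictable, and finally proves $[\Gamma,N]=0$ by a further expansion.

Versions for $C^{0,1}$ functions of $(t,x)$, with brackets defined by regularization, are due to Gozzi and Russo [10] for continuous processes and to Bandini and Russo [1] for processes with jumps. Bouchard and Vallet [3] replace the smoothing of $F$ by removal of small jumps, assuming $\sum|\Delta A|<\infty$. Bandini and Russo [2] assume only tightness of the approximate quadratic variations, and they observe that predictability can be read directly from the jumps. Kennerberg [13] treats less regular maps for a smaller class of processes, using polynomial approximation.

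The shortest route to Theorem 1 that I know from this literature combines the observation of [2] with the orthogonality argument of [6]. It still has two technical parts.

1. A limit theorem for weighted sums, $\sum f(X_{t_i})\,\delta_iA\,\delta_iN\to\int f(X_-)\,d[A,N]$. This is Lemma 3.1 of [6], deduced there from [5] through convergence in the Skorokhod topology.
2. A separation of the partition intervals that contain large jumps from the others, with a different remainder estimate for each class.

### What is new

Our proof needs neither part. For the first, we use the hypothesis on $A$ with the test martingale $H\cdot N$ in place of $N$, so that only the Itô isometry is required. For the second, one elementary inequality treats all intervals at once. There is no Itô formula, no approximation of $F$ or $X$, and no appeal to any earlier result about weak Dirichlet processes. Step 1 below is the observation of [2]; the simplification is Step 2.

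Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 prove the two companion results, Theorems 2.2 and 3.1 of [6]. The first of these is obtained without the Graversen–Rao theorem [11], on which the original proof rests. Section 6 shows that the infinite-energy variant stated as Theorem 3.3 in the arXiv version of [6] is false, and gives a hypothesis under which it holds.

## 2. Standard facts

Let $\mathcal H^2$ be the Hilbert space of square-integrable martingales null at $0$, with $\|N\|^2=EN_T^2$.

**(a)** [12, §I.4] For local martingales $M,N$, the covariation exists and is the usual bracket. It vanishes if one is continuous and the other purely discontinuous. For bounded predictable $H$,
$$
\Delta(H\cdot M)=H\Delta M,\qquad [H\cdot M,N]=H\cdot[M,N]=[M,H\cdot N].
$$
For $N\in\mathcal H^2$ we have $E|N|_n^2=E[N,N]_T=\|N\|^2$.

**(b)** [12, II.1.27 and II.1.33] Let $W$ be a predictable function with $W(s,0)=0$ and $E\sum_sW(s,\Delta X_s)^2<\infty$. Then $W*(\mu-\nu)$ exists and is a purely discontinuous element of $\mathcal H^2$. Its jumps are $W(s,\Delta X_s)-\widehat W_s$, where $\widehat W_s=\int W(s,x)\,\nu(\{s\}\times dx)$ is predictable.

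We also note that finitely many given jump times eventually lie in distinct intervals $(t_i,t_{i+1}]$, and the increments over these intervals converge to the jumps. With Fatou's lemma this gives
$$
\sum_s(\Delta X_s)^2\le\liminf_n|X|_n^2,\qquad E\sum_s(\Delta X_s)^2\le\mathcal E(X).\tag{1}
$$

## 3. Proof of Theorem 1

Let $c=\sup|f|$ and $R(x,y)=F(y)-F(x)-f(x)(y-x)$, so that $|R(x,y)|\le2c|y-x|$. Since $|F(X)|_n\le c|X|_n$, the process $F(X)$ has finite energy.

**Step 1: $\Gamma$ is predictable.** Since $|W(s,x)|\le2c|x|$, (1) and (b) show that $Y$ is a well-defined local martingale. Put $\Gamma=F(X)-Y$. From $\Delta F(X)_s=H_s\Delta X_s+W(s,\Delta X_s)$ we get
$$
\Delta\Gamma=H\Delta A+\widehat W .
$$
Hence $\Gamma=\Gamma_-+\Delta\Gamma$ is predictable.

**Step 2: $[\Gamma,N]=0$ for every continuous local martingale $N$.** By stopping, we may assume $N\in\mathcal H^2$. Put
$$
H^n=\sum_if(X_{t_i})1_{(t_i,t_{i+1}]},\qquad K=H\cdot N,\qquad Z^n=(H^n-H)\cdot N .
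$$
Since $H^n\to H$ pointwise and boundedly on $(0,T]$,
$$
E|Z^n|_n^2=E\int_0^T(H^n-H)^2\,d[N,N]\longrightarrow0 .\tag{2}
$$
Since $f(X_{t_i})\,\delta_iN=\delta_iK+\delta_iZ^n$, we have the identity
$$
\delta_iF(X)\,\delta_iN-\delta_iX\,\delta_iK=\delta_iX\,\delta_iZ^n+R(X_{t_i},X_{t_{i+1}})\,\delta_iN .\tag{3}
$$

Fix $\varepsilon,k>0$. There is a constant $C$ such that
$$
|R(x,y)|\le\varepsilon|y-x|+C(y-x)^2\qquad\text{for }x,y\in[-k,k].
$$
Indeed, by uniform continuity of $f$ on $[-k,k]$, the first term suffices when $|y-x|$ is at most some $\eta>0$. Otherwise the second term suffices, with $C=2c/\eta$.

Sum (3) and apply the Cauchy–Schwarz inequality. On the event $\{\sup|X|\le k\}$,
$$
\big|S^n(F(X),N)_t-S^n(X,K)_t\big|\le|X|_n|Z^n|_n+\varepsilon|X|_n|N|_n+C|X|_n^2\max_i|\delta_iN| .
$$
The sequences $|X|_n$ and $|N|_n$ are bounded in probability. So the first term tends to $0$ in probability by (2), and the third does so because $N$ is continuous. As $\varepsilon$ and $k$ are arbitrary, the left side tends to $0$ in probability.

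Now $K$ is itself a continuous martingale, so $[A,K]=0$. By (a), with limits in probability,
$$
\lim_nS^n(F(X),N)_t=\lim_nS^n(X,K)_t=[M,H\cdot N]_t=[H\cdot M,N]_t=[Y,N]_t .
$$
Thus $[\Gamma,N]=0$. ∎

## 4. The natural decomposition

Following [6, 11], call a decomposition $X=M+A$ *natural* if $M\in\mathcal H^2$, $A$ is predictable and, along some subsequence of $(D_n)$,
$$
E\sum_{t_{i+1}\le t}\delta_iA\,\delta_iN\to0\qquad\text{for all }N\in\mathcal H^2,\ t\le T.\tag{4}
$$

**Theorem 2** ([6, Theorem 2.2]). *For $X$ of finite energy, the following are equivalent.*

*(i) $X$ is a weak Dirichlet process.*

*(ii) $[X,N]$ exists for every continuous local martingale $N$.*

*(iii) $[X,N]$ exists for every locally square-integrable martingale $N$.*

*In that case the weak Dirichlet decomposition $X=M+A$ is the unique natural decomposition of $X$. Moreover $[A,N]=\sum_{s\le\cdot}\Delta A_s\Delta N_s$ for all $N\in\mathcal H^2$.*

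The density and finite-variation arguments below are those of [6]. The change is that we construct $M$ directly.

*Proof.* Let $U$ have finite energy and let $N\in\mathcal H^2$. By Cauchy–Schwarz and (1),
$$
E\sum_i|\delta_iU\,\delta_iN|\le\mathcal E(U)^{1/2}\|N\|,\qquad E\sum_s|\Delta U_s\Delta N_s|\le\mathcal E(U)^{1/2}\|N\|.\tag{5}
$$
The sum $S^n(U,N)_t$ is the $dN$-integral of $\sum_{t_i\le t}\delta_iU\,1_{(t_i,t_{i+1}]}$. On each path, this function converges boundedly to $\Delta U\,1_{(0,t]}$. So if $N$ has finite variation,
$$
[U,N]=\sum_{s\le\cdot}\Delta U_s\Delta N_s .\tag{6}
$$
Martingales of finite variation are dense among the purely discontinuous elements of $\mathcal H^2$ [7, Chapter VIII]. By (5), formula (6) therefore holds for all such elements. Localizing and writing $N=N^c+N^d$ gives (ii)⇒(iii). The implications (iii)⇒(ii) and (i)⇒(ii) are immediate.

*(ii)⇒(i).* By (5) and Fatou's lemma, $N\mapsto E[X,N]_T$ is a bounded linear functional on the closed subspace of continuous elements of $\mathcal H^2$. Let $M^c$ be its Riesz representative and put $U=X-M^c$. Then $E[U,N]_T=0$ for every continuous $N\in\mathcal H^2$.

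Fix such an $N$. The process $V=[U,N]$ is adapted, continuous and null at $0$. It has integrable variation, again by (5) and Fatou's lemma. For $s<t$ and $\Lambda\in\mathcal F_s$, let $N'=1_\Lambda(N_{\cdot\wedge t}-N_{\cdot\wedge s})$. The sums $S^n(U,N')_T$ and $1_\Lambda\big(S^n(U,N)_t-S^n(U,N)_s\big)$ differ in at most two summands, which tend to $0$ by continuity of $N$. Hence
$$
E[1_\Lambda(V_t-V_s)]=E[U,N']_T=0 .
$$
So $V$ is a continuous martingale of finite variation, and $V=0$.

Put $M=M^c+x*(\mu-\nu)$, which lies in $\mathcal H^2$ by (1) and (b), and put $A=X-M$. The jump process $\Delta A_s=\int x\,\nu(\{s\}\times dx)$ is predictable, so $A$ is predictable. By (a), $[A,N]=[U,N]=0$ for continuous $N\in\mathcal H^2$. Stopping gives (i).

*Naturalness.* By uniqueness, the weak Dirichlet decomposition is the one just constructed. Thus $A$ has finite energy, and (6) applied to $N^d$ gives $[A,N]=\sum\Delta A\,\Delta N$ for all $N\in\mathcal H^2$. The jumps of $A$ are exhausted by predictable times $\tau$. At such times $\Delta A_\tau$ is $\mathcal F_{\tau-}$-measurable and $E[\Delta N_\tau\mid\mathcal F_{\tau-}]=0$. So $E[A,N]_T=0$.

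By (a) and Scheffé's lemma, $|N|_n^2\to[N,N]_T$ in $L^1$. For every event $\Lambda$,
$$
E\big[1_\Lambda|S^n(A,N)_T|\big]\le\mathcal E(A)^{1/2}\,E\big[1_\Lambda|N|_n^2\big]^{1/2}.
$$
Hence the variables $S^n(A,N)_T$ are uniformly integrable, and (4) holds for $t=T$ along the whole sequence.

For general $t$, the sum in (4) is $S^n(A,N_{\cdot\wedge r_n})_T$, where $r_n=\max(D_n\cap[0,t])$. Since $r_n$ is nondecreasing, $N_{\cdot\wedge r_n}$ converges in $\mathcal H^2$. So (5) reduces this case to $t=T$.

Finally, let $X=M'+A'$ be any natural decomposition. Along its subsequence,
$$
\|M-M'\|^2=E\,S^n(A'-A,M-M')_T\to0,
$$
so $M'=M$. ∎

## 5. The C² formula

In [6] the following formula is a step towards Theorem 1. Here it is a complement. The remainder is handled as in Föllmer [9], and the weights are again moved onto a martingale.

**Theorem 3** ([6, Theorem 3.1]). *In Theorem 1, suppose also that $F\in C^2$ and that $g=F''$ is bounded. Put $G=g(X_-)$. Then for each $t$ the sums*
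$$
J^n_t=\sum_{t_i\le t}\Big(f(X_{t_i})\,\delta_iA+\tfrac12g(X_{t_i})(\delta_iA)^2\Big)
$$
*converge in probability to a limit $J_t$, and*
$$
\Gamma=J-\tfrac12\sum_{s\le\cdot}G_s(\Delta A_s)^2+\tfrac12\,G\cdot[M,M]^c+W*\nu .
$$

*Proof.* Let $\rho(x,y)=R(x,y)-\frac12g(x)(y-x)^2$, and define $G^n$ like $H^n$, with $g$ in place of $f$. Then
$$
\sum_{t_i\le t}\delta_iF(X)=J^n_t+\sum_{t_i\le t}f(X_{t_i})\,\delta_iM+\tfrac12S^n(M+2A,\,G^n\cdot M)_t+\sum_{t_i\le t}\rho(X_{t_i},X_{t_{i+1}}).\tag{7}
$$
The left side tends to $F(X_t)-F(0)$, and the Riemann sum against $M$ tends to $(H\cdot M)_t$.

By Theorem 2, $M\in\mathcal H^2$, so $G^n\cdot M\to G\cdot M$ in $\mathcal H^2$. By (5) and Theorem 2, $S^n(M+2A,G^n\cdot M)_t$ tends to
$$
[M+2A,G\cdot M]_t=(G\cdot[M,M]^c)_t+\sum_{s\le t}G_s\big((\Delta X_s)^2-(\Delta A_s)^2\big).
$$

The last sum in (7) tends in probability to
$$
\sum_{s\le t}\rho(X_{s-},X_s)=(W*\mu)_t-\tfrac12\sum_{s\le t}G_s(\Delta X_s)^2 .
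$$
To see this, multiply $\rho$ by a continuous $[0,1]$-valued cutoff equal to $0$ for $|y-x|\le\eta$ and to $1$ for $|y-x|\ge2\eta$. The convergence is then pathwise, since eventually only the intervals containing the finitely many jumps of size at least $\eta$ contribute. The cutoff changes the two sums by at most $w(2\eta)|X|_n^2$ and $w(2\eta)\sum(\Delta X_s)^2$, where $w$ is the modulus of continuity of $g$ on $[-\sup|X|,\sup|X|]$. Now let $\eta\downarrow0$.

Hence $J^n_t$ converges. Since $|W(s,x)|\le x^2\sup|g|$, the variable $(|W|*\mu)_T$ is integrable, so $W*(\mu-\nu)=W*\mu-W*\nu$ by [12, II.1.28]. Subtracting $Y_t-F(0)$ from the limit of (7) gives the formula. ∎

## 6. The role of the energy hypothesis

As in the regularization setting of [2], tightness is enough.

**Proposition 4.** *Replace finite energy in Theorem 1 by the assumption that $(|X|_n)$ is bounded in probability. Then $F(X)$ is still a weak Dirichlet process with martingale part $Y$.*

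*Proof.* Only the existence of $W*(\mu-\nu)$, as a purely discontinuous local martingale with the jumps given in (b), needs a new argument. The first inequality in (1) gives $\sum(\Delta X_s)^2<\infty$ almost surely. So $(W^21_{|x|\le1})*\mu$ is finite with bounded jumps, hence locally integrable, and (b) applies locally to $W1_{|x|\le1}$.

The process $(|W|1_{|x|>1})*\mu$ is finite, with jumps at most $2c(|\Delta M|+|\Delta A|)$. It is locally integrable, because $\sup_{s\le\cdot}|\Delta M_s|$ is locally integrable and the predictable càdlàg process $A$ is locally bounded. So this part can be compensated directly [12, II.1.28]. ∎

Theorem 3.3 of the arXiv version of [6] asserts the same conclusion with no bound on $|X|_n$, provided that $A$ is continuous. This is false.

**Proposition 5.** *There are a filtration, a refining sequence of dyadic partitions of $[0,1]$, and a continuous adapted process $A$ with $|A|\le1$, such that $[A,N]=0$ for every continuous local martingale $N$ but $A^2$ is not a weak Dirichlet process.*

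To contradict that assertion, take $X=A$ and any smooth compactly supported $F$ equal to $x^2$ on $[-1,1]$.

*Proof.* **Construction.** For $n\ge1$ put $a_n=2^{-n}$, $m_n=2^{3^n}$ and $h_n=1/(2m_n)$. Let $D_n$ be the uniform partition of mesh $h_n$. Divide $[0,1]$ into $m_n$ *blocks of level $n$*, each of the form $I=[s,s+2h_n]$, and put $u_I=s+h_n/2$.

Let $B$ be a Brownian motion, and let $(\xi_I)$ be independent fair signs, independent of $B$. Use the usual augmentation of the filtration
$$
\sigma(B_r,\ r\le t;\ \ \xi_I,\ u_I\le t).
$$
Then $B$ is a martingale, and $\xi_I$ is independent of $\mathcal F_{u_I-}$.

Let $\eta_I=1_{\{B_{u_I}>B_s\}}$. Let $\phi_I$ be the tent function supported on $[u_I,s+2h_n]$ with peak $1$ at $s+h_n$. Define
$$
U_n=a_n\sum_{I\text{ of level }n}\xi_I\eta_I\phi_I,\qquad V_n=\sum_{k<n}U_k,\qquad A=\sum_{k\ge1}U_k .
$$
The process $A$ is continuous, adapted and bounded by $1$. For $k>n$, $U_k$ vanishes on $D_n$, so $A=V_n+U_n$ on $D_n$. The paths of $V_n$ are $4m_{n-1}$-Lipschitz, so
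$$
|V_n|_n^2\le16m_{n-1}^2h_n=8/m_{n-1}\to0 .\tag{8}
$$
Below, sums run over blocks of level $n$, and $d_IN=2N_{s+h_n}-N_s-N_{s+2h_n}$.

**Orthogonality of $A$.** Let $N$ be a bounded continuous martingale. By (8), $S^n(V_n,N)_t\to0$ in probability. Up to two boundary terms of size $O(a_n)$, the sum $S^n(U_n,N)_t$ equals
$$
a_n\sum_{I\subset[0,t]}\xi_I\eta_I\,d_IN .\tag{9}
$$
We have $E[\xi_I\eta_I\,d_IN\mid\mathcal F_{u_I}]=\xi_I\eta_I(N_{u_I}-N_s)$. By continuity, $\eta_I(N_{u_I}-N_s)$ is $\mathcal F_{u_I-}$-measurable, so conditioning further on $\mathcal F_{u_I-}$ gives $0$. The summands of (9) are therefore martingale differences, and (9) has second moment at most $a_n^2\|N\|^2\to0$. Thus $[A,N]=0$, and stopping extends this to all continuous local martingales.

**Divergence for $A^2$.** Expanding the square gives
$$
S^n(A^2,B)_1=S^n(V_n^2,B)_1+2a_n\sum_I\xi_I\eta_IV_n(s+h_n)\,d_IB+a_n^2\sum_I\eta_I\,d_IB .
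$$
The first term tends to $0$ in probability by (8), since $|V_n^2|_n\le2|V_n|_n$. The second has second moment at most $4a_n^2$, because the signs of level $n$ are independent of $(B,V_n)$. The third is a sum of independent variables, with variance at most $a_n^4$ and mean
$$
a_n^2\,m_n\,E\big[(B_{h_n/2})^+\big]=a_n^2\sqrt{m_n/(8\pi)}\longrightarrow\infty .
$$
Hence $S^n(A^2,B)_1\to\infty$ in probability. For a weak Dirichlet process this sequence would converge to a finite limit. ∎

Proposition 5 uses a filtration that carries discontinuous martingales. It says nothing about Brownian filtrations, where orthogonality has a simpler description; see [4].
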